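# Method of generating nonsingular isochronous Hamiltonian systems with prescribed finite-time dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct isochronous Hamiltonian systems which are nonsingular throughout phase space and reproduce a given motion exactly for an arbitrarily long time. The given Hamiltonian is assumed to have a positive definite Hessian in the momenta, and it may be nonintegrable. We first show that reproducing a motion through a periodic change of time, as in the Calogero–Leyvraz method, forces the Hessian to degenerate. We then remove this degeneracy for systems with one clock degree of freedom, for every period longer than the time of agreement. Next we dispense with the separate clock and with all symmetry assumptions. On any compact set where one coordinate increases, the given Hamiltonian coincides with a nonsingular isochronous Hamiltonian in the same variables. Quasiperiodic and real-analytic versions are obtained, together with limits on further improvement.

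## 1. Introduction

A dynamical system is called isochronous here if all its solutions are periodic with a common period. Among mechanical systems this is a strong restriction. In one dimension, for example, the only rational isochronous potentials are the harmonic and isotonic ones [1]. Calogero and Leyvraz nevertheless showed that very general systems can be modified so as to become isochronous [2–5]. In particular, for a translation-invariant many-body problem and times $\tau<T$, they constructed a Hamiltonian of period $T$ which reproduces the internal motion for a time $\tau$, up to a constant rescaling and shift of time. This work is reviewed in [6].

Durga Devi, Gladwin Pradeep, Chandrasekar and Lakshmanan [7] pointed out that a class of $\Omega$-modified Hamiltonians is singular, meaning that $\det(\partial^2\tilde H/\partial p_i\partial p_j)=0$. Hamilton's equations are then not equivalent to unconstrained Newton equations. They obtained nonsingular isochronous systems with $N$ degrees of freedom from

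$$
\tilde H=\frac12\sum_{i=1}^N\left(H_i^2+\Omega_i^2Q_i^2\right),\tag{1.1}
$$

where the $Q_i$ are functions of the coordinates and the $H_i$ are the conjugate momenta. Related systems with position-dependent mass were studied in [8]. The Hamiltonians of [7], however, are harmonic oscillators in curvilinear coordinates, so they cannot reproduce a general dynamics.

In this paper we show that the two properties can be had together. We keep the form (1.1), let the $Q_i$ depend on the momenta as well, and choose them so that the Hessian remains positive definite everywhere. Theorem 1 gives a nonsingular counterpart of the Calogero–Leyvraz result on compact sets of internal data, in the full range $T>\tau$ and without rescaling time. Theorem 2 requires neither translation invariance nor additional variables, and it reproduces the motion of every degree of freedom. To our knowledge, neither statement was known before.

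The closest geometric precedents are the interpolation of twist maps by time-dependent convex Hamiltonians [9–11], the realization of small perturbations of lens maps by Finsler metrics [12], and local deformations of Zoll Finsler metrics [13]. Here the Hamiltonian must be autonomous and the dynamics to be undone is not small. We use the standard path method of Moser [14] and the standard smoothed maximum. The use of the centre of mass as a clock, and of a function of $P+h$ as a Hamiltonian, comes from Calogero and Leyvraz.

Section 2 examines the two existing methods and collects our tools. Section 3 treats systems with a clock. Section 4 treats general systems with $N$ degrees of freedom, with examples and limitations. Section 5 concludes, and the Appendix proves an extension lemma.

## 2. The $\Omega$-modified Hamiltonians and their Hessians

We write $Q=q_1$ and $P=p_1$, and denote the remaining $n=N-1$ coordinates and momenta by $z=(x,y)$. We put $J=|z|^2/2$ and denote its flow, a group of rotations, by $R_t$. The Poisson bracket satisfies $\dot F=\{F,H\}$. All functions are $C^\infty$, and "near $K$" means on a neighbourhood of $K$.

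A Hamiltonian is called **$p$-convex** if its Hessian in all the momenta is positive definite at every point.

### 2.1. The two existing methods

In [7] one has $H_i=\sum_jp_j\,\partial q_j/\partial Q_i$. The Hamiltonian (1.1) is therefore quadratic in the momenta, and its kinetic metric $\sum_i dQ_i^2$ is flat. It cannot agree on any open set with a system whose kinetic energy is curved or nonquadratic.

The basic many-body Hamiltonian of Calogero and Leyvraz is, up to normalization [6],

$$
\tilde H=\tfrac12\left[(P+h(z))^2+\Omega^2Q^2\right],\tag{2.1}
$$

where $h$ governs the internal motion. The Hessian determinant is $(P+h)^n\det h_{yy}$. Since $P+h$ oscillates harmonically about zero, every orbit meets the singular set. This defect is shared by every construction based on a change of time.

**Proposition 1.** *Let $n\ge2$, and suppose that the equations of $\tilde H$ give $\dot z=\mu\,(h_y,-h_x)$ for a function $\mu$ on phase space. If a periodic orbit of $\tilde H$ has $z(0)$ on a nonconstant, nonperiodic orbit of $h$, then the Hessian of $\tilde H$ is singular somewhere on that periodic orbit.*

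*Proof.* The point $z(t)$ is obtained by following the flow of $h$ for the time $\int_0^t\mu\,dt'$. This integral must vanish after one period, so $\mu$ has a zero on the orbit. Differentiating $\tilde H_y=\mu h_y$ at that point gives $(\tilde H_{yP},\tilde H_{yy})=h_y\,(\mu_P,\mu_y^{\mathsf T})$. These $n$ rows of the Hessian have rank at most one. ∎

### 2.2. Nonsingular deformed oscillators

Let $\mathcal G$ be the group of time-one maps of Hamiltonians $F^\lambda$, $0\le\lambda\le1$, which vanish outside a compact set. We say that the map is supported in that set. A **nonsingular deformed oscillator** with frequencies $\Omega_i>0$ is a $p$-convex Hamiltonian on $\mathbb R^{2N}$ of the form

$$
\tilde H=H_{\rm osc}\circ\Psi,\qquad 
H_{\rm osc}=\sum_{i=1}^N\left[\frac{(p_i-a_i)^2}{2m_i}+\frac{m_i\Omega_i^2q_i^2}{2}\right]-c,\qquad\Psi\in\mathcal G,\tag{2.2}
$$

with constants $m_i>0$, $a_i$ and $c$.

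The functions $Q_i=\sqrt{m_i}\,q_i\circ\Psi$ and $H_i=(p_i\circ\Psi-a_i)/\sqrt{m_i}$ are global canonical variables, in which $\tilde H+c$ has the form (1.1). The general solution is

$$
Q_i=\frac{A_i}{\Omega_i}\sin(\Omega_it+\delta_i),\qquad H_i=A_i\cos(\Omega_it+\delta_i).\tag{2.3}
$$

It is isochronous for commensurate frequencies. Otherwise it is quasiperiodic with amplitude-independent frequencies.

Since $\tilde H$ is $p$-convex and equals $H_{\rm osc}$ outside a compact set, $(q,p)\mapsto(q,\tilde H_p)$ is a global diffeomorphism. Hamilton's equations are thus equivalent to smooth, unconstrained Newton equations $\ddot q=f(q,\dot q)$ on all of $\mathbb R^{2N}$.

### 2.3. Tools

**Deformation formula.** Let $H^\lambda$ be a family of Hamiltonians, let $\Phi^\lambda$ be the flow generated by $F^\lambda$, and put

$$
E^\lambda=\{F^\lambda,H^\lambda\}-\partial_\lambda H^\lambda .
$$

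Then $\partial_\lambda(H^\lambda\circ\Phi^\lambda)=-E^\lambda\circ\Phi^\lambda$, and hence

$$
H^0\circ(\Phi^\lambda)^{-1}=H^\lambda+\int_0^\lambda E^\mu\circ\Phi^\mu\circ(\Phi^\lambda)^{-1}\,d\mu .\tag{2.4}
$$

We estimate the integral with the following consequence of Gronwall's inequality. If a vector field and its first two derivatives are bounded uniformly in a parameter, then so are the displacement and the first two derivatives of its flow maps $\Phi^\mu\circ(\Phi^\lambda)^{-1}$.

**Smoothed maximum.** Fix an even function $m$ with $m''\ge0$ and $m(t)=|t|$ for $|t|\ge1$. Put

$$
A\vee B=\tfrac12\left[A+B+m(A-B)\right].
$$

This equals $\max(A,B)$ where $|A-B|\ge1$. Its gradient is a convex combination of the gradients of $A$ and $B$. Its Hessian is the same combination of their Hessians plus a positive semidefinite term. The operation therefore preserves $p$-convexity and positivity of the $P$-derivative.

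**Extension.** The next lemma is proved in the Appendix.

**Lemma 1.** *Let $H_0$ be $p$-convex on $D\times\mathbb R^N$, with $D\subset\mathbb R^N$ open. Let $K\subset D\times\mathbb R^N$ be compact, and let $W$ be an open ball containing $\partial_pH_0(K)$. There is a $p$-convex function $A$ on $\mathbb R^{2N}$, equal to $H_0$ near $K$, such that everywhere*

$$
A_p\in W,\qquad A(q,p)\le{\rm const}-|q|^2+\sup_{v\in W}p\cdot v.\tag{2.5}
$$

Finally, we fix a function $\chi_0:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

## 3. Systematic method for systems with a clock

Let $h(z)$ be the Hamiltonian to be reproduced. The clock $(Q,P)$ may be an added degree of freedom. In an isolated many-body problem it may be one component of the centre of mass, and then nothing is added. For $\Omega=2\pi/T$ write

$$
Q=\frac\rho\Omega\sin\Omega\theta,\qquad P=\rho\cos\Omega\theta,\qquad C=\tfrac12(P^2+\Omega^2Q^2)=\tfrac12\rho^2 .
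$$

Thus $\theta\in\mathbb R/T\mathbb Z$ and $\{\theta,C\}=1$.

**Theorem 1.** *Let $h$ be $p$-convex on $D\times\mathbb R^n$, with $D$ open, let $K\subset D\times\mathbb R^n$ be compact, and let $0<\tau<T$. For every sufficiently large integer $k$, and then every sufficiently large $r$, there is a nonsingular deformed oscillator $\tilde H$ on $\mathbb R^{2n+2}$ with frequencies $(\Omega,k\Omega,\dots,k\Omega)$ such that*

$$
\tilde H=C+h\quad\text{near}\quad\{r\le\rho\le2r,\ 0\le\theta\le\tau\}\times K.\tag{3.1}
$$

All solutions of $\tilde H$ have period $T$. If the clock starts at $Q=0$ with $r\le P\le2r$, every motion of $h$ lying in $K$ for $0\le t\le\tau$ is reproduced exactly during that time. The condition $T>\tau$ is necessary whenever one of these motions is nonperiodic.

*Proof.* The idea is to undo the effect of $h$ in the remaining time $T-\tau$, while a fast rotation keeps the Hessian positive.

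**Step 1: localization.** Let $A$ be the extension of $h$ given by Lemma 1. Choose $c$ with $A>J-c+1$ on $K$, and put

$$
u=A\vee(J-c)-(J-c).
$$

By (2.5), $u$ has compact support, contained in some set $\{J<j\}$. The function $J+u$ is $p$-convex and equals $h+c$ near $K$.

**Step 2: closing the orbits.** In Steps 2 and 3 we regard $(\theta,C)$ as canonical variables on a cylinder, with $C\in\mathbb R$. Choose

$$
\theta_0<0<\tau<\theta_1<\theta_2<\theta_3<\theta_0+T
$$

and functions $\alpha,\beta,\chi:[\theta_0,\theta_0+T]\to[0,1]$ as follows:

- $\alpha$ is supported in $(\theta_0,\theta_1)$ and equals $1$ near $[0,\tau]$;
- $\beta$ is supported in $(\theta_1,\theta_0+T)$ and equals $1$ on $[\theta_2,\theta_3]$;
- $\chi=1$ for $\theta\le\theta_2$, and $\chi=0$ for $\theta\ge\theta_3$.

For $\Lambda>0$ put

$$
w=1+\Lambda\beta,\qquad g^\lambda=w(\theta)J+\lambda\alpha(\theta)u(z),\qquad0\le\lambda\le1 .
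$$

Then $g^\lambda_{yy}>0$. Integration along the motions of $g^\lambda$ solves

$$
\partial_\theta f^\lambda+\{f^\lambda,g^\lambda\}=\alpha u,\qquad f^\lambda(\theta_0,z)=0 .
$$

These motions conserve $J$ in $\{J\ge j\}$. They therefore exist on the whole interval, and $f^\lambda=0$ for $J\ge j$.

For $\theta\le\theta_1$ the solution does not involve $\Lambda$. For $\theta\ge\theta_1$ it is $f^\lambda(\theta_1,\cdot)$ composed with a rotation. Hence *each $z$-derivative of $f^\lambda$ is bounded independently of $\Lambda$*.

The function $F^\lambda=\chi f^\lambda$ vanishes near both ends of the interval and so extends periodically in $\theta$. Its flow $\Phi^\lambda$ fixes $\theta$, moves $z$ by the flow of $F^\lambda(\theta,\cdot)$, and shifts $C$ by a function of $(\theta,z)$. For $H^\lambda=C+g^\lambda$ we find $E^\lambda=\chi'f^\lambda$. Formula (2.4) gives $(C+wJ)\circ(\Phi^\lambda)^{-1}=C+G^\lambda$, where

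$$
G^\lambda=g^\lambda+\chi'(\theta)\int_0^\lambda f^\mu\circ\Phi^\mu\circ(\Phi^\lambda)^{-1}\,d\mu .\tag{3.2}
$$

The second $z$-derivatives of the last term are bounded independently of $\Lambda$. This term vanishes unless $\theta\in[\theta_2,\theta_3]$, where $g^\lambda_{yy}=(1+\Lambda)I$. Therefore $G^\lambda_{yy}>0$ for all large $\Lambda$.

Given a large integer $k$, fix $\Lambda$ so that the mean value of $w$ is $\nu=k\Omega$. Since $(C+G^\lambda)\circ\Phi^\lambda$ is independent of $\lambda$, we also have

$$
\partial_\lambda G^\lambda=\{F^\lambda,C+G^\lambda\}.\tag{3.3}
$$

**Step 3: joining to a constant frequency.** Let $\zeta(J)=\chi_0(\ell^{-1}\log J)$, with $\zeta(0)=1$ and $\ell>\max(0,\log j)$. Let $a(\theta)$ be periodic with $a'=w-\nu$. Define

$$
\begin{aligned}
\hat G^\lambda&=\nu J+(1+\lambda)(w-\nu)J\zeta,\qquad F^\lambda=a(\theta)J\zeta,&&-1\le\lambda\le0,\\
\hat G^\lambda&=G^\lambda+(w-\nu)J(\zeta-1),&&\phantom{-}0\le\lambda\le1,
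\end{aligned}
$$

keeping the previous $F^\lambda$ on the second interval. The two expressions for $\hat G^0$ agree.

Equation (3.3) holds for $\hat G^\lambda$ on both intervals. On the first, both sides equal $(w-\nu)J\zeta$. On the second, the added term is independent of $\lambda$ and vanishes near the support of $F^\lambda$.

Since $J\zeta'$ and $J^2\zeta''$ are $O(1/\ell)$ and $|y|^2\le2J$, on the first interval we have, uniformly,

$$
\hat G^\lambda_{yy}=\left[\nu+(1+\lambda)\zeta\,(w-\nu)\right]I+O(1/\ell).
$$

The bracket is a convex combination of $\nu\ge1$ and $w\ge1$. We fix $\ell$ so large that this matrix is positive definite. On the second interval, $\hat G^\lambda=G^\lambda$ for $J<e^\ell$ and $\hat G^\lambda=\hat G^0$ for $J>j$. So $\hat G^\lambda_{yy}>0$ there too.

We reparametrize the combined path by $[0,1]$, making it stationary near the junction, and multiply $F^\lambda$ by the derivative of the reparametrization. This gives smooth families with the following properties:

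- (3.3) holds for $\hat G^\lambda$, and $\hat G^0=\nu J$;
- $F^\lambda$ and $\hat G^\lambda-\nu J$ have compact support in $z$;
- $\hat G^\lambda_{yy}\ge\delta I$ for some $\delta>0$;
- $\hat G^1=h+c$ near $[0,\tau]\times K$.

**Step 4: convexity in the clock momentum.** We return to the $(Q,P)$ plane. Let $\sigma=\sigma_0(\rho/r)$, where $\sigma_0:(0,\infty)\to[0,1]$ has compact support and equals $1$ on $[1/2,3]$. Apply (2.4) with

$$
H^\lambda=C+\hat G^{\lambda\sigma},\qquad\mathcal F^\lambda=\sigma F^{\lambda\sigma},
$$

and let $\Phi^\lambda$ now denote the flow of $\mathcal F^\lambda$. Both functions are smooth at $\rho=0$, and $\mathcal F^\lambda$ has compact support.

In the variables $\xi=(Q,P)/r$ and $z$, the functions $\hat G^{\lambda\sigma}$ and $\mathcal F^\lambda$ do not depend on $r$. Using $\{\sigma,C\}=0$ and (3.3), all terms of $E^\lambda$ cancel except their bracket in the clock variables:

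$$
E^\lambda=r^{-2}e^\lambda(\xi,z),\qquad e^\lambda=\{\mathcal F^\lambda,\hat G^{\lambda\sigma}\}_\xi .
$$

The function $e^\lambda$ is compactly supported and independent of $r$. It vanishes for $1/2<\rho/r<3$, because there both arguments depend on $\xi$ only through $\theta$.

In the variables $(\xi,z)$, the vector field of $\mathcal F^\lambda$ and its derivatives are bounded uniformly for $r\ge1$. Its $\xi$-component is $O(r^{-2})$. Hence

$$
\tilde H:=(C+k\Omega J-c)\circ(\Phi^1)^{-1}=C+\hat G^{\sigma}-c+r^{-2}S,
$$

where $S$ is bounded in $C^2$ with respect to $(\xi,z)$, uniformly in $r$. For large $r$, $S$ vanishes near $r\le\rho\le2r$. This proves (3.1).

Each $P$-derivative of a function of $(\xi,z)$ produces a factor $1/r$. The Hessian of $\tilde H$ in $(P,y)$ is therefore, uniformly on phase space,

$$
\begin{pmatrix}1+O(r^{-2})&O(r^{-1})\\ O(r^{-1})&\hat G^{\sigma}_{yy}+O(r^{-2})\end{pmatrix}.
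$$

It is positive definite for large $r$. ∎

## 4. Generalization to $N$-degrees of freedom Hamiltonians without symmetry

We now allow all degrees of freedom to interact, and we require the whole Hamiltonian to be reproduced.

**Theorem 2.** *Let $H_0$ be $p$-convex on $D\times\mathbb R^N$, with $D$ open. Let $K\subset D\times\mathbb R^N$ be a compact set on which $\partial H_0/\partial p_1>0$. There is $\varepsilon>0$ such that, for all frequencies with*

$$
0<\Omega_1<\varepsilon,\qquad|\Omega_i-1|<\varepsilon\quad(i\ge2),
$$

*some nonsingular deformed oscillator on $\mathbb R^{2N}$ with these frequencies equals $H_0$ near $K$.*

*In particular, for every sufficiently large $T$, $H_0$ coincides near $K$ with a $p$-convex Hamiltonian all of whose solutions have period $T$.*

The last assertion follows by taking $\Omega_1=2\pi/T$ and $\Omega_i=\lfloor1/\Omega_1\rfloor\,\Omega_1$ for $i\ge2$.

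### 4.1. Undoing a perturbation over a long distance

**Lemma 2.** *Let $B=B(P,J)$ and $H^1$ be $p$-convex on $\mathbb R^{2N}$, and let $Z=\{P_-\le P\le P_+,\ J\le j\}$. Suppose that $H^1=B$ outside $[-L,L]\times Z$, and that $B_P>0$ and $H^1_P>0$ on $\mathbb R\times Z$. Suppose also that either*

(a) *$B=e^{P+J}+{\rm const}$, or*

(b) *$H^1$ depends on $z$ only through $J$.*

*Then there is $\Psi\in\mathcal G$, supported in a compact subset of $\mathbb R\times Z$, such that $B\circ\Psi$ is $p$-convex and equals $H^1$ for $Q\le L$.*

*Proof.* Put $H^\lambda=B+\lambda(H^1-B)$, with flow $\phi^\lambda_t$. Outside $\mathbb R\times Z$ this is the flow of $B$, which conserves $P$ and $J$. Thus $\mathbb R\times Z$ is invariant. On it $\dot Q$ lies between two positive constants, so the flows are complete.

For a phase point $X$ define

$$
F^\lambda(X)=\int_{-\infty}^0(H^1-B)(\phi^\lambda_tX)\,dt .
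$$

Locally in $(\lambda,X)$, the integrand vanishes outside a fixed finite time interval. Hence $F^\lambda$ is smooth and $\{F^\lambda,H^\lambda\}=H^1-B$. It vanishes for $Q\le-L$ and outside $\mathbb R\times Z$. For $Q\ge L$ it is constant along the orbits of $B$.

In case (a), these orbits have constant $P$, and $z$ rotates at unit rate with respect to $Q$. So for $Q\ge L$,

$$
F^\lambda(Q,P,z)=F^\lambda(L,P,R_{L-Q}z).\tag{4.1}
$$

In case (b), $F^\lambda$ is invariant under the rotations $R_t$, so $F^\lambda(Q,P,z)=F^\lambda(L,P,z)$ for $Q\ge L$. In both cases *each derivative of $F^\lambda$ is bounded on $\mathbb R^{2N}$*.

For $M>\max(1,L)$, let $\Phi^\lambda$ be the flow of $\chi_0(Q/M)F^\lambda$. This generator has compact support, and its derivatives are bounded uniformly in $M$. The error in (2.4) is

$$
E^\lambda=M^{-1}\chi_0'(Q/M)\,F^\lambda B_P .
$$

With $\Psi=(\Phi^1)^{-1}$, the difference $B\circ\Psi-H^1$ is therefore $O(1/M)$ in $C^2$. It vanishes outside $\mathbb R\times Z$. It also vanishes for $Q<M-d$, where the displacement bound $d$ is independent of $M$.

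On $\mathbb R\times Z$ the Hessian of $H^1$ has a positive lower bound, because $Z$ is compact and $H^1$ is independent of $Q$ for $|Q|\ge L$. Any sufficiently large $M$ gives the result. ∎

The role of $e^{P+J}$ is that the angle in (4.1) does not depend on $P$ or $z$. For $P^2/2+J$ the angle would be $(L-Q)/P$, and the derivatives of $F^\lambda$ could grow with $Q$.

### 4.2. Proof of Theorem 2

We pass from $H_0$ to the oscillator through two intermediate Hamiltonians,

$$
B_1=e^{P+J}-c_1,\qquad B_2=\tfrac12(1+P/b)^2+J-c .
$$

Both are $p$-convex. The constants are chosen below.

**Step 1: from $H_0$ to $B_1$.** The compact set $\partial_pH_0(K)$ lies in the half-space $v_1>0$. It is therefore contained in an open ball $W$ whose closure lies in that half-space. Let $A$ be given by Lemma 1, so that $A_P>0$ everywhere.

Put $v_-=\inf_Wv_1>0$, $v_+=\sup_W|v|$ and $s=P+J$. By (2.5),

$$
B_1-A\ge\left[e^s-\max(v_-s,v_+s)\right]+\left[v_-J-v_+|y|\right]+|q|^2-c_1-{\rm const}.
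$$

The right side tends to $+\infty$ as $(q,p)\to\infty$. Choose $c_1$ with $A>B_1+1$ on $K$. Then $A\vee B_1$ is $p$-convex, has positive $P$-derivative, equals $H_0$ near $K$, and equals $B_1$ outside a compact set.

Lemma 2(a), with $L$ and $Z$ large, gives $\Psi_1\in\mathcal G$ such that

$$
B_1\circ\Psi_1\ \text{is $p$-convex and equals $H_0$ near $K$.}\tag{4.2}
$$

Let $K_1\supset K$ be a compact set in which $\Psi_1$ is supported.

**Step 2: from $B_1$ to $B_2$.** Choose $R$ with $K_1\subset\{|Q|<R,\ |P+J|<R,\ J<R\}$. Choose three functions of one variable:

- $\varphi$, with $\varphi(s)=e^s-c_1$ for $|s|\le R$, with $\varphi''>0$, and with $0<d_-\le\varphi'\le d_+$ for constants $d_\pm$;
- $\gamma$ on $[0,\infty)$, with $\gamma(t)=t^2/2$ for $t^2\le2R$, with $\gamma''>0$, and with $\gamma'$ bounded;
- $U\ge0$, vanishing on $[-R,R]$ and tending to infinity at infinity.

Put

$$
A_2=\varphi\big(P+\gamma(|z|)\big)-U(Q).
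$$

This equals $B_1$ near $K_1$, depends on $z$ only through $J$, and has positive $P$-derivative. Writing $\Gamma(z)=\gamma(|z|)$, its Hessian form in the momenta is

$$
\varphi''\,(\delta P+\Gamma_y\cdot\delta y)^2+\varphi'\,\Gamma_{yy}(\delta y,\delta y).
$$

The Hessian of $\Gamma$ has the positive eigenvalues $\gamma''$ and $\gamma'/|z|$, so $A_2$ is $p$-convex.

Since $\gamma$ grows at most linearly, $d_+\gamma(|z|)\le J/2+c'$ for a constant $c'$. Consequently

$$
B_2-A_2\ge\tfrac12(1+P/b)^2-\varphi(P)+\tfrac12J+U(Q)-c-c'.\tag{4.3}
$$

For fixed $b$ and $c$, the right side tends to $+\infty$ at infinity.

First choose $c$ with $J+2-c<B_1$ on $K_1$. Then choose $b>0$ so large that $|P|\le b/3$ on $K_1$ and $-\varphi(P)-c-c'\ge1$ for $P\le-b/2$. This is possible because $\varphi(P)\to-\infty$ as $P\to-\infty$.

With these choices $A_2>B_2+1$ on $K_1$, so $A_2\vee B_2=B_1$ near $K_1$. By (4.3), $A_2\vee B_2$ differs from $B_2$ only in a compact subset of $\{P\ge-b/2\}$. On that half-space both functions have positive $P$-derivative. Lemma 2(b), with $P_-=-b/2$ and $L$ large, gives $\Psi_2\in\mathcal G$ such that

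$$
B_2\circ\Psi_2\ \text{is $p$-convex and equals $B_1$ near $K_1$.}\tag{4.4}
$$

Moreover, $\Psi_2$ is supported in a compact set $K_2$ with $K_1\subset K_2\subset\{P>-b\}$.

**Step 3: from $B_2$ to the oscillator.** Let

$$
H_{\rm osc}=B_2+V,\qquad V=\tfrac12b^2\Omega_1^2Q^2+\tfrac12\sum_{i\ge2}(\Omega_i^2-1)q_i^2 .
$$

This is an oscillator as in (2.2), with frequencies $\Omega_i$. Put $H^\lambda=H_{\rm osc}-\lambda V$, with flow $\phi^\lambda_t$. Fix a function $\kappa$, compactly supported in $\{P>-b\}$ and equal to $1$ near $K_2$.

Every orbit of $B_2$ in $\{P>-b\}$ crosses $Q=0$ exactly once, and does so transversally. By compactness and the implicit function theorem, for small $\varepsilon$ this crossing time continues to a smooth crossing time $t^\lambda(X)$ for $H^\lambda$, defined near the support of $\kappa$. It depends smoothly on the coefficients of $V$. Then

$$
F^\lambda(X)=\int_0^{t^\lambda(X)}V(\phi^\lambda_tX)\,dt
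$$

satisfies $\{F^\lambda,H^\lambda\}=-V=\partial_\lambda H^\lambda$.

As $\varepsilon\to0$, the function $\kappa F^\lambda$ tends to zero with all its derivatives. Its flow $\Phi^\lambda$ therefore tends to the identity. Put $\Psi_3=(\Phi^1)^{-1}$.

The error $E^\lambda$ vanishes on a fixed neighbourhood of $K_2$, so (2.4) gives $H_{\rm osc}\circ\Psi_3=B_2$ near $K_2$ for small $\varepsilon$. On the support of $\kappa$, the function $H_{\rm osc}\circ\Psi_3$ tends to $B_2$ in $C^2$. Elsewhere it equals $H_{\rm osc}$. Thus, for small $\varepsilon$,

$$
H_{\rm osc}\circ\Psi_3\ \text{is $p$-convex and equals $B_2$ near $K_2$.}\tag{4.5}
$$

**Step 4: composition.** A transformation supported in a set preserves every neighbourhood of that set. By (4.5), $H_{\rm osc}\circ\Psi_3\circ\Psi_2$ equals $B_2\circ\Psi_2$ near $K_2$, and it equals $H_{\rm osc}\circ\Psi_3$ outside $K_2$. By (4.4) and (4.5) it is $p$-convex and equals $B_1$ near $K_1$.

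The same argument, with $K_1$ and (4.2), shows that

$$
\tilde H=H_{\rm osc}\circ\Psi_3\circ\Psi_2\circ\Psi_1
$$

is $p$-convex and equals $H_0$ near $K$. ∎

### 4.3. Specific examples

**Many-body problems.** Consider finitely many particles with any potential that is smooth away from collisions, for example Newtonian gravity. External fields are allowed. Take a compact set of initial data whose motions exist without collision for $0\le t\le\tau$. Suppose that one component of the total momentum stays positive during this time. For an isolated system this holds after a Galilean boost.

Use the corresponding coordinate of the centre of mass as $q_1$, and let $K$ be the set swept out by these motions. Theorem 2 gives smooth Lagrangian equations for the same particles with all solutions periodic of one period. For the chosen data, the entire motion, including that of the centre of mass, is the original one for $0\le t\le\tau$.

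**A neighbourhood of a trajectory.** Let $H_0$ be any $p$-convex Hamiltonian on $D\times\mathbb R^N$. It may describe a curved metric, a magnetic field or a relativistic particle. Take a finite orbit segment whose projection $q(t)$ has nonzero velocity and no self-intersections.

By the disc theorem [15, Ch. 8], a diffeomorphism of $\mathbb R^N$ carries this embedded arc to a positively oriented segment of the $q_1$-axis. Point transformations preserve $p$-convexity and periods, so Theorem 2 applies. Hence $H_0$ agrees near the whole segment, however long, with a $p$-convex isochronous Hamiltonian.

### 4.4. Real-analytic systems

**Corollary.** *Every nonsingular deformed oscillator is the limit of real-analytic, $p$-convex Hamiltonians of the form (1.1), up to a constant, with the same frequencies and with global real-analytic canonical variables $(Q_i,H_i)$. The convergence is uniform on $\mathbb R^{2N}$ for each derivative.*

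Thus Theorems 1 and 2 have analytic versions. Isochrony and nonsingularity remain exact, and agreement with the given Hamiltonian holds to any prescribed accuracy.

*Proof.* Let $F^\lambda$ generate the map $\Psi$ in (2.2). Let $F^\lambda_\eta$ be its convolution with a normalized Gaussian of variance $\eta$. This function is entire in the phase variables. As $\eta\to0$ it tends to $F^\lambda$ in the Schwartz topology, uniformly in $\lambda$.

Its flow $\Psi^\lambda_\eta$ is therefore complete and real-analytic, and converges uniformly with all derivatives to the flow of $F^\lambda$. We have

$$
H_{\rm osc}\circ\Psi^1_\eta=H_{\rm osc}+\int_0^1\{H_{\rm osc},F^\lambda_\eta\}\circ\Psi^\lambda_\eta\,d\lambda .
$$

Since $H_{\rm osc}$ is a polynomial, this gives the stated convergence to $\tilde H$. The Hessian of $\tilde H$ has a positive lower bound on $\mathbb R^{2N}$, so $p$-convexity persists for small $\eta$. ∎

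### 4.5. Limits on further improvement

**An escape condition is needed in Theorem 2.** A motion of $H_0$ which stays in $K$ for all $t\ge0$ is also a motion of $\tilde H$, so it must be periodic. The hypothesis $\dot q_1>0$ therefore cannot simply be dropped. We do not claim that it is the weakest possible one.

**Exact agreement cannot be required of Hamiltonians analytic in the momenta.** Suppose that such a Hamiltonian equals $|p|^2/2$ on an open set. It then equals $|p|^2/2$ for all $p$, over an open set of $q$. At the resulting equilibria the linearized flow is $(\delta q,\delta p)\mapsto(\delta q+t\,\delta p,\delta p)$, which is not periodic. In particular, Theorem 2 is false within the class of Hamiltonians quadratic in the momenta, which contains those of [7].

**Compactness cannot be dropped.** The Calogero–Leyvraz construction needs no bound on the internal data. For $p$-convex systems such a bound is in general unavoidable.

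**Proposition 2.** *No $p$-convex isochronous Hamiltonian on $\mathbb R^4$ equals $P^2/2+y^2/2+x^4/4$ near $\{0\le Q\le1,\ P=1\}\times\mathbb R^2$.*

*Proof.* Suppose that $\tilde H$ is such a Hamiltonian, with flow $\phi_t$ and period $T$. Let $\Pi=\{\delta q=0\}$. For each phase point $X$, the planes $D\phi_t(X)\Pi$, $0\le t\le T$, form a loop of Lagrangian planes.

The Maslov index of a loop is a homotopy invariant. When the crossings with $\Pi$ are regular, it is the sum of the signatures of the crossing forms [16]. Here those forms are restrictions of the positive definite matrix $\tilde H_{pp}$, up to one common sign. Since phase space is connected, it follows that

$$
\sum_{0<t\le T}\dim\big(D\phi_t(X)\Pi\cap\Pi\big)
$$

is finite and independent of $X$.

Now start from $(Q,P,x,y)=(0,1,a,0)$ with $a>0$. Then $Q=t$ on $[0,1]$, so $T>1$. On this interval $(0,0,\dot x,\dot y)$ is a nonzero solution of the linearized equations. It lies in $\Pi$ at $t=0$ and at every turning point of $x$. The period of the quartic oscillator is proportional to $1/a$, so the number of turning points in $(0,1]$ is unbounded as $a\to\infty$. This is a contradiction. ∎

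The same argument, with $h=y^2/2+x^4/4$, shows that $K$ cannot be replaced by $\mathbb R^{2n}$ in Theorem 1.

## 5. Conclusion

Nonsingular isochronous systems can carry arbitrary convex Hamiltonian dynamics for any finite time. With one clock degree of freedom, the agreement on a compact set of data can last for any fraction of the period below one. Without a clock or a symmetry, the whole Hamiltonian can be prescribed on any compact set where a coordinate increases, provided the period is large.

The resulting systems have a globally regular Lagrangian and the general solution (2.3). Their canonical variables are defined through flows rather than in closed form. We have not determined the least possible period in Theorem 2, nor whether $\tilde H$ can be chosen even in the momenta when $H_0$ is.

## Appendix. Proof of Lemma 1

Choose $\vartheta:\mathbb R^N\to[0,1]$, compactly supported in $D$ and equal to $1$ near the $q$-projection of $K$. Choose a function $\psi(p)$ of superlinear growth, with positive semidefinite Hessian, which vanishes near the $p$-projection of $K$. Then

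$$
H'=\vartheta(q)H_0+(1-\vartheta(q))|p|^2+\psi(p)
$$

is $p$-convex on $\mathbb R^{2N}$ and equals $H_0$ near $K$. It is superlinear in $p$ for each $q$, since a convex function is bounded below by an affine one. Its Legendre transform $\mathcal L(q,v)$ is therefore smooth on $\mathbb R^{2N}$, with $\mathcal L_{vv}>0$. Outside a compact set of $q$ it is independent of $q$.

Choose a function $\omega\ge0$ on $W$, with positive semidefinite Hessian, which vanishes near $\partial_pH_0(K)$ and tends to infinity at $\partial W$. A suitable convex nondecreasing function of the squared distance from the centre of $W$ will do. Choose $U_0(q)$ vanishing near the $q$-projection of $K$ and equal to $|q|^2$ for large $q$. Define

$$
A(q,p)=\max_{v\in W}\left[p\cdot v-\mathcal L(q,v)-\omega(v)\right]-U_0(q).
$$

The maximum is attained at a unique interior point $v(q,p)$, which is smooth by the implicit function theorem. Consequently

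$$
A_p=v(q,p)\in W,\qquad A_{pp}=(\mathcal L_{vv}+\omega_{vv})^{-1}>0 .
$$

Near $K$ the maximizer is $\partial_pH_0$, and both $\omega$ and $U_0$ vanish. Hence $A=H_0$ there. Finally, $\mathcal L$ is bounded below on $\mathbb R^N\times\overline W$, which gives the inequality in (2.5). ∎
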